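\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amsthm,amssymb,xspace,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\local}{\textsf{LOCAL}\xspace}
\newcommand{\congc}{\textsf{CONGESTED CLIQUE}\xspace}
\newcommand{\MPC}{\textsf{MPC}\xspace}

\title{The Lov\'asz Local Lemma in a Constant Number of Parallel Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The constructive Lov\'asz Local Lemma asks for values of independent random variables that avoid $n$ bad events, each having probability at most $p$ and sharing variables with at most $d$ others. Davies-Peck (2025) solved it in $O(\log\log\log_{1/p}n)$ randomized rounds of \congc and linear-space \MPC, for $p=d^{-(10+\Omega(1))}$ and events of bounded complexity.

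We show that each event can compute, from a small neighborhood, a summary of constant expected size, and that these summaries suffice for one machine to carry out the whole Moser--Tardos algorithm. Using this and a variant for high degrees, we obtain:
\begin{itemize}
\item An $O(1)$-round algorithm in both models, for all $d$, under the criterion $ep(d+1)^{1+\delta}\le1$, for any constant $\delta>0$. In \congc with shared randomness, the events may be arbitrary.
\item An $O(1)$-round algorithm under the classical criterion $(1+\eps)ep(d+1)\le1$, for $d$ up to $2^{\Omega(\sqrt{\log n/\log\log n})}$.
\item \emph{Deterministic} $O(1)$-round \congc algorithms, under the first criterion for $d$ up to $n^{\Omega(1)}$, under the second in the range above, and for all $d$ if the exponent is a large enough constant.
\end{itemize}
\end{abstract}

\section{Introduction}

We prove that the Lov\'asz Local Lemma with any polynomial criterion can be solved in a constant number of rounds in \congc and linear-space \MPC. For a wide range of degrees we also reach the classical criterion and remove the randomness.

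\subsection{The Lov\'asz Local Lemma}

An instance of the Lov\'asz Local Lemma (LLL) consists of independent random variables and $n$ bad events, each determined by some of the variables. Two events are neighbors in the \emph{dependency graph} $G$ if they share a variable. Let $p$ bound the event probabilities and let $d$, with $1\le d<n$, bound the degrees of $G$. We write $\Delta=d+1$, and $N[v]$ for the set consisting of $v$ and its neighbors.

\begin{theorem}[Lov\'asz Local Lemma \cite{EL75,She85}]
If $ep\Delta\le1$, then some assignment of the variables makes every bad event false.
\end{theorem}

To \emph{solve} an instance is to find such an assignment. We say that an instance has \emph{slack} $\lambda$ if $e\lambda p\Delta\le1$. Slack $1+\eps$ is the \emph{classical criterion}, and slack $\Delta^\delta$ is a \emph{polynomial criterion}. Shearer \cite{She85} showed that for $d\ge2$ the conclusion holds whenever $p<(d-1)^{d-1}/d^d$, and that this threshold is sharp for general dependency graphs. Moser and Tardos \cite{MT10} made the lemma algorithmic.

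\subsection{The Lov\'asz Local Lemma in Distributed and Parallel Models}

The LLL is complete for sublogarithmic randomized computation of locally checkable labelings in the \local model \cite{CP19}. Chung, Pettie, and Su \cite{CPS17} solve it in $O(\log_{1/epd^2}n)$ \local rounds when $epd^2<1$. Under the classical criterion, their work together with \cite{Gha16} gives $O(\log d\log n)$ rounds. Flin, Ghaffari, Halld\'orsson, Maus, and Nolin \cite{FGHMN26} recently obtained $\mathrm{poly}(\log\log n)$ rounds when $pd^{1000}<1$. For the \textsf{PRAM}, Haeupler and Harris \cite{HH17} gave algorithms that list all possible histories of the Moser--Tardos algorithm in advance. We build on that idea.

\subsection{Models and Prior Work}

A \emph{word} has $O(\log n)$ bits, and events are numbered $1,\dots,n$. Local computation time is not restricted.

In \congc there is one machine per event. It knows the event, its neighbors, and the variables shared with each neighbor. In a round, every pair of machines can exchange a word. Any communication pattern in which each machine sends and receives $O(n)$ words can be carried out deterministically in $O(1)$ rounds \cite{Len13}.

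In \emph{linear-space} \MPC the input $I$ is spread over machines that each store, send, and receive $O(n)$ words per round. Sorting and summation take $O(1)$ rounds \cite{GSZ11}. \emph{Heterogeneous} \MPC \cite{FHO22} has only one such large machine, and the others have polynomially less space.

Davies-Peck \cite{DP25} gave an $O(\log\log\log_{1/p}n)$-round randomized algorithm in all three models. It requires $p=d^{-(10+\Omega(1))}$ and \emph{constrained} instances (Definition~\ref{def:con}), and uses $O(|I|+n^{1+o(1)})$ total space in \MPC. To our knowledge this is the best previous bound. Simulating \cite{FGHMN26} by graph exponentiation also takes $O(\log\log\log n)$ rounds. Czumaj, Davies, and Parter \cite{CDP21} gave a deterministic low-space \MPC algorithm for instances of low degree.

In \congc, neighborhoods of small polynomial size can be collected in $O(1)$ rounds. This was shown by Chechik and Zhang \cite{CZ22}; see also \cite{CEFH25,BCCDL24}. Combined with \cite{CPS17} or \cite{DP25}, it already gives a randomized constant-round algorithm for small events under strong enough polynomial criteria, although we have not seen this noted. Most of our work goes into the weaker criteria, arbitrary events, and derandomization.

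\subsection{Our Approach}

\subsubsection{Version of the LLL}

We study the symmetric LLL. The parameters $\eps,\delta,\theta\in(0,1]$ and $\kappa\ge1$ are constants, and $n$ is large in terms of them. \emph{With high probability} (w.h.p.) means with probability at least $1-n^{-a}$, for any fixed $a$. The following is the class of instances of \cite{DP25}, with the representation made explicit.

\begin{definition}\label{def:con}
Let $D=\Delta^\kappa$. An instance is \emph{succinct} if each event has a \emph{description} of at most $D$ words. The description lists its neighbors, the one-word names of its variables, and the neighbors containing each variable. It also gives $O(D)$-space procedures that sample these variables from at most $D$ random words in total, and evaluate the event.

A succinct instance is \emph{constrained} if, in $O(1)$ rounds and $O(|I|+n^{1+o(1)})$ total space, the machines can find the events that are currently true and can resample the variables of any given set of events.
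\end{definition}

\subsubsection{LLL algorithm}

One machine, the \emph{leader}, will run the sequential algorithm of Moser and Tardos.

\begin{algorithm}[H]
\caption{The resampling algorithm \cite{MT10}}\label{alg:mt}
\begin{algorithmic}
\State Sample every variable
\While{some event is true}
\State Choose any true event and resample its variables
\EndWhile
\end{algorithmic}
\end{algorithm}

The instance has $\mathrm{poly}(d)$ words per event, but the leader can receive only $O(1)$ words per event. So we must decide in advance what it will need to know.

\subsubsection{Structure of witness DAGs}

Every resampling is explained by a \emph{witness DAG} \cite{KS11,HH17}. Small witness DAGs can be found locally, and on average there are so few that they can all be sent to the leader.

Large witness DAGs cannot be found locally. For these we adapt the central idea of \cite{DP25}: a witness cannot keep expanding away from its root, so some truncation of it has a small boundary, and such truncations are rare. We make three changes.
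\begin{itemize}
\item We truncate by distance inside the DAG. A truncation is then again a witness DAG, and can be counted at the rate $e\Delta$ per node that the classical criterion requires.
\item We tune the permitted boundary fraction to the slack.
\item We mark every event in a truncation, and not only its root. The marked events then contain \emph{all} large witness DAGs. Termination can therefore be certified from a very sparse set, which is what makes derandomization possible.
\end{itemize}

\section{Our Results}

Our main technical statement concerns a \emph{randomness table}, which fixes all the samples that Algorithm~\ref{alg:mt} may use.

\begin{lemma}[Summaries]\label{lem:main}
Consider a succinct instance with slack $\lambda$, where $1+\eps\le\lambda\le\Delta$. There is a radius
\[
R=O\left(\frac{\log\Delta\cdot\log(2+\log_\lambda n)+\log\log n}{\log\lambda}\right)
\]
such that, given a randomness table, each event has a \emph{summary} with the following properties:
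\begin{itemize}
\item It is determined by the descriptions and table entries of the events within distance $R$.
\item Its expected size is $O(1)$ words.
\item W.h.p., a machine holding all the summaries can compute a complete run of Algorithm~\ref{alg:mt}, in space linear in $n$ plus their total size.
\end{itemize}
\end{lemma}

Our first theorem lowers the round complexity of \cite{DP25} to a constant and the exponent from $10$ to $1$.

\begin{theorem}\label{thm:poly}
Suppose $ep(d+1)^{1+\delta}\le1$.
\begin{enumerate}
\item[(i)] Constrained instances can be solved w.h.p.\ in $O(1)$ rounds of \congc and linear-space \MPC. The total space in \MPC is $O(|I|+n^{1+\theta})$ for any fixed $\theta>0$. It is $O(|I|+n^{1+o(1)})$ if $d=n^{o(1)}$ or $d=n^{\Omega(1)}$.
\item[(ii)] With shared randomness, every instance, whatever its events and variables, can be solved w.h.p.\ in $O(1)$ rounds of \congc.
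\end{enumerate}
\end{theorem}

The conclusion of \cite{DP25} asks about weaker criteria and about derandomization. The next two theorems address these questions.

\begin{theorem}\label{thm:classical}
There is a constant $\eta>0$ such that succinct instances with
\[
(1+\eps)ep(d+1)\le1\qquad\text{and}\qquad d\le2^{\eta\sqrt{\log n/\log\log n}}
\]
can be solved w.h.p.\ in $O(1)$ rounds of \congc and linear-space \MPC, with total space $O(n^{1+\theta})$.
\end{theorem}

\begin{theorem}\label{thm:det}
There are constants $\eta,c>0$ such that succinct instances can be solved deterministically in $O(1)$ rounds of \congc in each of the following cases:
\begin{enumerate}
\item[(a)] $(1+\eps)ep(d+1)\le1$ and $d\le2^{\eta\sqrt{\log n/\log\log n}}$;
\item[(b)] $ep(d+1)^{1+\delta}\le1$ and $d\le n^\eta$;
\item[(c)] $ep(d+1)^c\le1$, for any $d$.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:classical} and \ref{thm:det}(a) extend to Shearer's threshold with constant slack, that is, to $p\le(1-\eps)(d-1)^{d-1}/d^d$. For large $d$ this implies the classical criterion with slack $1+\eps/2$. For bounded $d$ the whole instance fits on the leader. The deterministic algorithms rely on exhaustive local search and are not computationally efficient.

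\section{Analysis}

In this section we prove Lemma~\ref{lem:main}. We assume $1+\eps\le\lambda\le\Delta$, and raise the bound $p$ if necessary so that $p=1/(e\lambda\Delta)$. Succinctness is needed only from Section~\ref{sec:narrow} onwards.

\subsection{Randomness Table and Execution Log}

A \emph{randomness table} holds independent samples $x_0,x_1,\dots$ of each variable $x$. The variable has value $x_k$ after it has been resampled $k$ times. An \emph{execution log} is a finite sequence of events such that, if they are resampled in order, each is true at its turn.

\subsection{Witness DAGs}

The material in this subsection is standard \cite{MT10,KS11,HH17}.

\begin{definition}
A \emph{witness DAG} $H$ is a finite directed acyclic graph with exactly one sink, whose nodes are labeled by events. Two distinct nodes are joined by an arc if and only if their labels are equal or adjacent in $G$. We write $|H|$ for the number of nodes, and identify DAGs that are isomorphic as labeled graphs.

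For each variable $x$ of its label, a node \emph{reads} the entry $x_k$, where $k$ is the number of its in-neighbors whose labels depend on $x$. The node is \emph{confirmed} if its label is true on the entries it reads. We call $H$ \emph{valid} if all nodes are confirmed, and \emph{almost valid} if all nodes other than the sink are confirmed.
\end{definition}

For a node $a$, let $H[a]$ be the witness DAG induced by $a$ and all nodes with a directed path to $a$. A node stays confirmed in any induced subgraph that contains all its in-neighbors. In particular, if $H$ is almost valid and $a$ is not its sink, then $H[a]$ is valid.

Given an execution log and an event $v$, append $v$ to the log. Join entries with equal or adjacent labels by an arc from the earlier to the later. The last entry and the entries with a path to it form a witness DAG, the \emph{history} of $v$.

\begin{lemma}\label{lem:history}
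The history of $v$ is almost valid, and it is valid exactly when $v$ is true after the log. Conversely, the labels of a valid witness DAG, in any topological order, form an execution log.
\end{lemma}

\begin{proof}
In both cases the in-neighbors of a node are exactly the earlier entries with an equal or adjacent label. So a node reads the values that its variables have at its turn.
\end{proof}

\begin{lemma}\label{lem:count}
At most $(e\Delta)^{s-1}$ witness DAGs have $s$ nodes and a given sink label. In a fixed witness DAG, any $k$ given nodes are all confirmed with probability at most $p^k$.
\end{lemma}

\begin{proof}
Let the \emph{level} of a node be the length of a longest directed path from it to the sink. Arcs go from higher to lower levels. So labels within a level are distinct, and the DAG is determined by the label sets of its levels.

Give each node of level $i\ge1$ a parent among its out-neighbors of level $i-1$. This yields a labeled tree that determines the DAG. In this tree the children of a node labeled $u$ have distinct labels in $N[u]$. The number of such trees is at most the number of $\Delta$-ary trees on $s$ nodes, namely
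\[
\frac1s\binom{\Delta s}{s-1}\le\Delta^{s-1}\frac{s^{s-1}}{s!}\le(e\Delta)^{s-1}.
\]

The nodes whose labels depend on a variable $x$ are pairwise joined, and so are totally ordered. They therefore read different entries of $x$. Hence distinct nodes are confirmed independently.
\end{proof}

The \emph{$r$-report} of an event $v$ is the list of all valid witness DAGs that have sink label $v$ and at most $r$ nodes. Each DAG is written as its labels in a topological order. If the list is nonempty, the report also includes the neighbors of $v$. For every $r$, the report has at most
\[
W_v=\sum_{H\text{ valid, with sink label }v}(|H|+\Delta)
\]
words. Put $K=(1+1/\eps)^2$. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:W}
\E[W_v]\le\sum_{s\ge1}(s+\Delta)\frac{\lambda^{-s}}{e\Delta}\le\sum_{s\ge1}s\lambda^{-s}=\frac{\lambda}{(\lambda-1)^2}\le\frac K\lambda.
\end{equation}
Every label of a reported DAG $H$ has a nonempty $r$-report of its own, since each $H[a]$ is valid. So a machine with all the $r$-reports knows the adjacencies needed to reconstruct the reported DAGs.

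\subsection{Bounding the Size of Witness DAGs}

Let $m=\lceil c_0\ln n/\ln\lambda\rceil=O(\log n)$, where $c_0\ge12$ is a large constant. We call a table \emph{tame} if no almost valid witness DAG has a number of nodes in $(m,2m]$. Tameness depends only on the first $2m$ entries of each variable. Restricting attention to a window of sizes is a familiar device in derandomizing the LLL \cite{MT10,CGH13,HH17}.

\begin{lemma}\label{lem:tame}
A random table is tame with probability $1-O(n^{1-c_0})$. For a tame table, every almost valid witness DAG has at most $m$ nodes.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count}, the expected number of almost valid DAGs with more than $m$ nodes is at most $n\sum_{s>m}\lambda^{-(s-1)}=O(n\lambda^{-m})$. This gives the first claim.

Now let the table be tame, and suppose that $H$ is a smallest almost valid DAG with more than $m$ nodes. Then $|H|>2m$. Let $a$ be the last node before the sink in a topological order, so that the sink is its only out-neighbor. Since $H[a]$ is valid and smaller than $H$, we have $|H[a]|\le m$.

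Let $H'$ be induced by the nodes that reach the sink in $H-a$, including the sink itself. Every non-sink node of $H'$ keeps all its in-neighbors, so $H'$ is almost valid. Every node of $H$ lies in $H'$ or in $H[a]$. So $m<|H'|<|H|$, a contradiction.
\end{proof}

The history of $v$ contains every earlier resampling of an event in $N[v]$. So, for a tame table, no event or variable is resampled more than $m$ times, and Algorithm~\ref{alg:mt} terminates.

\subsection{Narrow Witness DAGs and Risky Events}\label{sec:narrow}

Set
\[
Q=D^2\lceil\log n\rceil^2,\qquad
s_0=\left\lceil\frac{12\ln Q}{\ln\lambda}\right\rceil,\qquad
\gamma=\frac{\ln\lambda}{8\ln\Delta},\qquad
R=s_0+\left\lceil\frac{\ln(2m)}{\gamma}\right\rceil.
\]
Since $\ln Q=O(\log\Delta+\log\log n)$, this $R$ satisfies the bound in Lemma~\ref{lem:main}. Note also that $\lambda\le Q\le\Delta^R$.

The \emph{depth} of a node is the length of a \emph{shortest} directed path from it to the sink.

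\begin{definition}
A witness DAG $H$ is \emph{narrow} if $s_0\le|H|\le2m$ and, for some $j\le R$:
\begin{itemize}
\item every node has depth at most $j$;
\item at most $\gamma|H|$ nodes have depth exactly $j$;
\item every node of depth $1,\dots,j-1$ is confirmed.
\end{itemize}
Let $Y_v$ be the set of all labels that appear in narrow DAGs with sink label $v$. The events in $Y=\bigcup_vY_v$ are \emph{risky}.
\end{definition}

\begin{lemma}\label{lem:rare}
For every event $v$, we have $\E[|Y_v|]\le1/Q$.
\end{lemma}

\begin{proof}
Fix $H$ with $s$ nodes. If its deepest layer has at most $\gamma s$ nodes, then narrowness requires all nodes outside that layer, except the sink, to be confirmed. Otherwise $j$ must exceed the maximum depth, and all nodes except the sink must be confirmed. In either case $H$ is narrow with probability at most $p^{(1-\gamma)s-1}$.

We have $1/p=e\lambda\Delta\le\Delta^4$, so $p^{-\gamma}\le\lambda^{1/2}$. By Lemma~\ref{lem:count},
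\[
\E[|Y_v|]\le\sum_{s\ge s_0}s\,(e\Delta p)^{s-1}p^{-\gamma s}
\le\lambda\sum_{s\ge s_0}s\lambda^{-s/2}
\le\lambda^{1-s_0/4}\sum_{s\ge1}s(1+\eps)^{-s/4}.
\]
The last expression is $O(\lambda Q^{-3})=O(Q^{-2})$, which is at most $1/Q$ for large $n$.
\end{proof}

The next lemma holds for every table, tame or not.

\begin{lemma}\label{lem:cover}
If $H$ is almost valid and $s_0\le|H|\le2m$, then every label of $H$ is risky.
\end{lemma}

\begin{proof}
Take a node $a$ and a directed path from $a$ to the sink. Let $b$ be the first node on the path with $|H[b]|\ge s_0$. The quantity $|H[\cdot]|$ strictly increases along the path, so $a$ has depth less than $s_0$ in $H[b]$.

Let $H_j$ be induced by the nodes of depth at most $j$ in $H[b]$. It is a witness DAG with sink $b$, and its nodes have the same depths as in $H[b]$. For $j\ge s_0$ it contains $a$. It also has at least $s_0$ nodes, because either it is all of $H[b]$ or its first $s_0$ layers are nonempty.

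Suppose that $|H_j|-|H_{j-1}|>\gamma|H_j|$ for all $j$ with $s_0<j\le R$. Then $|H_j|>e^\gamma|H_{j-1}|$ for these $j$, and so $|H_R|>e^{\gamma(R-s_0)}\ge2m$. This is impossible. Hence, for some such $j$, at most $\gamma|H_j|$ nodes of $H_j$ have depth $j$.

A node of depth $1,\dots,j-1$ in $H_j$ is not the sink of $H$, and all its in-neighbors in $H$ belong to $H_j$. It is therefore confirmed. So $H_j$ is narrow, and the label of $a$ is risky.
\end{proof}

\subsection{Properties of Summaries}

The \emph{record} of an event consists of its description and the first $2m$ table entries of each of its variables. It has at most $(2m+1)D\le Q$ words, and we pad it to exactly $Q$ words. The \emph{summary} of $v$ consists of the $(s_0-1)$-report of $v$ and the records of all events in $Y_v$. Let $c_v$ be its size.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The DAGs that determine the summary of $v$ have at most $2m$ nodes or fewer than $s_0$ nodes, and all their labels are within distance $R$ of $v$. This gives the first property. By \eqref{eq:W} and Lemma~\ref{lem:rare},
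\begin{equation}\label{eq:c}
\E[c_v]\le K+1,
\end{equation}
which is the second.

We prove the third for every tame table. Let $U$ consist of the risky events and the events with a nonempty report. An event that is true at any point of Algorithm~\ref{alg:mt} has a valid history with at most $m$ nodes. This history is either reported or covered by Lemma~\ref{lem:cover}. So only events of $U$ can ever be true.

The leader knows the neighbors of each event in $U$. It keeps the execution log, from which it can compute their histories. It evaluates a risky event directly from its record and the log. Any other event of $U$ is true exactly when its history appears in its report. Thus the leader can run the algorithm to completion.

Different resamplings have different histories, and each event is resampled at most $m$ times. So the length of the log is at most the number of reported DAGs plus $m|Y|$, which is at most $\sum_vc_v$.
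\end{proof}

In the algorithms below, the leader finishes by telling each event how often it was resampled. Events pass these counts to their neighbors and read their final values from the table.

The following lemma says when radius-$R$ neighborhoods are small.

\begin{lemma}\label{lem:radius}
For every $\beta>0$ there is an $\eta>0$ such that $\Delta^R\le n^\beta$ in both of these cases:
\begin{enumerate}
\item[(a)] $\lambda=1+\eps$ and $d\le2^{\eta\sqrt{\log n/\log\log n}}$;
\item[(b)] $\lambda=\Delta^\delta$ and $d\le n^\eta$.
\end{enumerate}
In case (b), $\Delta^R=n^{o(1)}$ if $d=n^{o(1)}$.
\end{lemma}

\begin{proof}
In case (a), $R\log\Delta=O(\log^2\Delta\cdot\log\log n)$. In case (b), put $t=\log_\Delta n$. Then
\[
R\log\Delta=O\left(\frac{\log(2+t)}{t}\log n+\log\log n\right).
\]
The constants hidden in these bounds do not depend on $\eta$, and the claims follow.
\end{proof}

\section{Algorithms}

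\subsection{Collecting Neighborhoods}

We need a deterministic version of constant-round neighborhood collection, with a bound on total space. The method is that of \cite{CZ22,BCCDL24}, which resembles the subgraph listing of \cite{DLP12}. We include a proof.

\begin{lemma}\label{lem:collect}
Suppose each event holds $L\ge1$ words, and $L\Delta^{8r}\le n$ for an integer $r\ge1$. Then every event can learn the words held within distance $r$ of it in $O(1)$ deterministic rounds of \congc or linear-space \MPC. The total space is $O(nL\Delta^{8r})$.
\end{lemma}

\begin{proof}
Let $F$ be a graph on the events whose closed neighborhoods have size at most $A$, and suppose $k(kA)^k\le n$. We first show how each event learns the set of events within distance $k$ in $F$.

Each event lists its closed neighborhood in $A$ positions, padding with copies of itself. Split the events into $k$ parts of size at most $\lceil n/k\rceil$. Assign a helper machine to each sequence $((t_1,j_1),\dots,(t_k,j_k))$ of parts and positions. For each $i$, the helper receives the $j_i$-th list entry of every event in part $t_i$. This is $O(n)$ words.

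Starting from each $u_0$ in part $t_1$, the helper lets $u_i$ be the $j_i$-th entry of $u_{i-1}$, provided that $u_{i-1}$ lies in part $t_i$. If it completes $k$ steps, it sends $u_k$ to $u_0$. Every walk of length at most $k$ is traced by some helper. There are $(kA)^k$ helpers, each sending $O(n)$ words, and each event sends and receives $O(k(kA)^k)$ words. So this takes $O(1)$ rounds.

Now let $k=\lceil\sqrt r\,\rceil$, so that $r\le k^2\le4r$. Apply the procedure to $G$ with $A=\Delta$, and then to $G^k$ with $A=\Delta^k$. This is allowed, since $k^{k+1}\Delta^{k^2}\le\Delta^{2k^2}\le\Delta^{8r}$. Finally, each event sends its $L$ words to the at most $\Delta^{4r}$ events within distance $k^2$.

In \MPC we pack many events on one machine, allowing $O(L\Delta^{8r})$ words for each.
\end{proof}

\subsection{Randomized Algorithm for Low Degrees}

\begin{algorithm}[H]
\caption{LLL from summaries}\label{alg:sum}
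\begin{algorithmic}
\State Sample the first $2m$ entries of $\Theta(\log n)$ independent tables
\State Collect the radius-$R$ neighborhood of each event, and compute its summary for each table
\State Choose a table with $\sum_vc_v\le2(K+1)n$
\State Send the summaries for this table to the leader, which runs Algorithm~\ref{alg:mt}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:rand}
If $\Delta^{10R}\le n$, then Algorithm~\ref{alg:sum} solves a succinct instance w.h.p.\ in $O(1)$ rounds of \congc and linear-space \MPC, with total space $n\Delta^{O(R)}$.
\end{lemma}

\begin{proof}
The entries of a variable are sampled by the lowest-numbered event containing it, and sent to the other events containing it. Each event then holds $O(Q\log n)\le\Delta^{2R}$ words, so Lemma~\ref{lem:collect} applies.

By \eqref{eq:c} and Markov's inequality, each table meets the size bound with probability at least $1/2$. So w.h.p.\ some table does. By Lemma~\ref{lem:tame}, w.h.p.\ all the tables are tame. The leader then finishes as in the proof of Lemma~\ref{lem:main}.
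\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Combine Lemma~\ref{lem:rand} with Lemma~\ref{lem:radius}(a), taking $\beta$ small in terms of $\theta$.
\end{proof}

\subsection{Deterministic Algorithm}

A union bound over all instances gives a short list of tables that contains a good one for every instance. Such arguments, and brute-force constructions of such lists, are used in \cite{CKP19,CDP21}. The difficulty here is that our list has more than $n$ tables, and tameness is not a local property. Lemma~\ref{lem:cover} lets each machine test many tables at once.

Assume $\Delta^{15R}\le n$. Then $Q\le n$, and hence $s_0\le m$. Counting DAGs by Lemma~\ref{lem:count}, we always have
\[
c_v\le(e\Delta)^{s_0}(s_0+\Delta)+Q\Delta^R\le\Delta^{6R}.
\]
A \emph{seed} $\sigma$ assigns $D$ words to each pair consisting of a possible variable name and an index below $2m$. For any instance, a uniformly random seed defines the first $2m$ entries of a random table. Later entries play no role and may be fixed arbitrarily.

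Put $\mu=K+2$ and $g=\lceil CD\log n\rceil$, for a large constant $C$. Note that $gD\le Q\le n$.

\begin{lemma}\label{lem:family}
There is a list of $ng$ seeds such that, for every succinct instance with the given parameters:
\begin{enumerate}
\item[(F1)] at most $ng/10$ of the seeds give a table that is not tame;
\item[(F2)] $\sum_\sigma c_v(\sigma)\le\mu ng$ for every event $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the seeds independently at random. Each is tame for a given instance with probability at least $19/20$. So, by Hoeffding's inequality, (F1) fails for that instance with probability at most $e^{-ng/200}$. There are $2^{O(nD\log n)}$ instances, and for large $C$ the union bound is below $1/2$.

The function $\sigma\mapsto c_v(\sigma)$ is determined by $v$ and the descriptions within distance $R$ of $v$. These occupy at most $\Delta^RQ\le\Delta^{2R}$ bits, so there are at most $2^{\Delta^{2R}}$ such functions. Each takes values in $[0,\Delta^{6R}]$ and has mean at most $\mu-1$. By Hoeffding's inequality, it violates (F2) with probability at most
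\[
\exp(-2ng/\Delta^{12R})\le\exp(-2\Delta^{3R}).
\]
This union bound is also below $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
In cases (a) and (b), Lemma~\ref{lem:radius} gives $\Delta^{15R}\le n$. All machines find the same list satisfying Lemma~\ref{lem:family} by a finite search, without communication. They split it into groups $F_1,\dots,F_n$ of $g$ seeds each. Every event collects the descriptions within distance $R$, and computes its summary for every seed. We then select a seed in three steps.

\emph{Step 1: find the light groups.} Event $v$ sends $\sum_{\sigma\in F_i}c_v(\sigma)$ to machine $i$. Call $F_i$ \emph{light} if these numbers add up to at most $10\mu ng$. By (F2), at most $n/10$ groups are not light. Each machine announces whether its group is light.

\emph{Step 2: test tameness.} For every light $F_i$ and every $\sigma\in F_i$, event $v$ sends the descriptions of the events in $Y_v(\sigma)$ to machine $i$. Recall that $|Y_v(\sigma)|\le c_v(\sigma)/Q$. So by (F2), $v$ sends at most $\mu ngD/Q\le\mu n$ words in total. By lightness, machine $i$ receives at most $10\mu ngD/Q\le10\mu n$ words.

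For each $\sigma\in F_i$, machine $i$ searches for an almost valid DAG with a number of nodes in $(m,2m]$, using only the labels it has received. Since $s_0\le m$, Lemma~\ref{lem:cover} shows that it finds one exactly when $\sigma$ is not tame.

\emph{Step 3: choose.} By (F1), at most $n/5$ groups have more than half of their seeds not tame. So some light group has at least $g/2$ tame seeds, and the machines agree on the first such group. At most $g/3$ of its seeds have $\sum_vc_v(\sigma)>30\mu n$. We compute this sum for each of its $g\le n$ seeds on a separate machine, and choose a tame seed for which it is at most $30\mu n$.

The summaries for this seed are sent to the leader, which finishes as in the proof of Lemma~\ref{lem:main}. Every step takes $O(1)$ rounds.

For case (c), let $\eta_1\le1$ be the constant from case (b) with $\delta=1$, and put $c=2/\eta_1$. Case (b) applies if $d\le n^{\eta_1}$. Otherwise $p\le n^{-2}$, and we use only the initial values of the variables.

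There are $2^{O(n^\kappa\log n)}$ event descriptions. Let $k=\lceil\kappa\rceil+3$. By a Chernoff bound and a union bound, there is a list of $n^k$ seeds such that every describable event of probability at most $n^{-2}$ is true for at most a $2/n^2$ fraction of them. So the average number of true events over the list is at most $2/n<1$.

As in \cite{CPS20}, split the list into $n$ equal parts. Machine $i$ adds up the number of true events over the seeds of part $i$, and we keep the part with the smallest total. After $k$ such steps one seed remains, and it makes no event true.
\end{proof}

\subsection{High Degrees and Arbitrary Events}

We now trade the one-shot use of summaries for several \emph{phases}, each looking $r$ steps ahead. The events may be arbitrary.

At the start of a phase, discard the table entries that precede the current value of each variable. Call the result the \emph{shifted table}. The \emph{phase history} of an event is its history with respect to the resamplings made in the current phase only.

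\begin{algorithm}[H]
\caption{One attempt with lookahead $r$}\label{alg:look}
\begin{algorithmic}
\For{$\lceil m/r\rceil$ phases}
\State Each event computes its $r$-report for the shifted table
\State If the reports exceed $4Kn$ words in total, give up; otherwise send them to the leader
\State While the phase history of some event appears in its report, the leader appends that event to the log
\State The leader announces the resamplings to the events concerned
\EndFor
\end{algorithmic}
\end{algorithm}

By Lemma~\ref{lem:history}, the leader resamples only true events. Each step uses a different reported DAG, so every phase ends.

\begin{lemma}\label{lem:look}
With probability at least $1-1/(2\lambda)$, Algorithm~\ref{alg:look} ends with all events false.
\end{lemma}

\begin{proof}
First we bound the reports. Fix a phase, and let $J$ be a witness DAG that is valid for the shifted table. Appending $J$ in topological order to the log so far gives an execution log. The history $H$ of its last entry is valid for the original table, has the same sink label as $J$, and satisfies $|H|\ge|J|$.

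The map $J\mapsto H$ is injective. Indeed, if $u$ occurs $n_u$ times in the log so far, then $J$ is obtained from $H$ by deleting the first $n_u$ nodes labeled $u$ (or all of them, if there are fewer), for every $u$. So in every phase the reports have at most $\sum_vW_v$ words. By \eqref{eq:W} and Markov's inequality, the attempt gives up with probability at most $1/(4\lambda)$.

Next we show by induction that, after $j$ phases, every true event has a history with more than $jr$ nodes. This is clear for $j=0$. Let $v$ be true after phase $j\ge1$. Its phase history $J$ is valid for the shifted table, and does not appear in its report. So $|J|>r$.

Take a source of $J$, with label $u$. No event of $N[u]$ was resampled earlier in the phase, so $u$ was true when the phase began. By induction, its history at that time contained at least $(j-1)r$ resamplings from earlier phases. These belong to the history of $v$, as does all of $J$. This completes the induction.

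At the end, a true event would have a history with more than $m$ nodes. By Lemma~\ref{lem:tame}, this has probability $O(n^{1-c_0})\le1/(4\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $\lambda=\Delta^\delta$.

(i) Take $\eta$ from Lemma~\ref{lem:radius}(b), with $\beta$ small in terms of $\theta$. If $d\le n^\eta$, use Lemma~\ref{lem:rand}. Its total space is $O(n^{1+\theta})$, and is $n^{1+o(1)}$ when $d=n^{o(1)}$.

Whenever $d\ge n^{\Omega(1)}$, we can instead use Algorithm~\ref{alg:look} with $r=1$. There are $m=O(1)$ phases. The $1$-report of an event is nonempty exactly when the event is true. So, for a constrained instance, a phase takes $O(1)$ rounds and $O(|I|+n^{1+o(1)})$ space. An attempt fails with probability $n^{-\Omega(1)}$, and failure can be detected. Hence $O(1)$ attempts suffice.

(ii) The shared randomness provides the tables. Take $r=\max\{1,\lfloor\frac1{12}\log_\Delta n\rfloor\}$. The number of phases is
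\[
\lceil m/r\rceil=O(1+\log\Delta/\log\lambda)=O(1).
\]
If $\Delta>n^{1/12}$, then $r=1$ and each machine computes its own report. As in (i), $O(1)$ attempts suffice.

Suppose $\Delta\le n^{1/12}$. Consider a node labeled $v$ in a DAG with at most $r$ nodes. Whether it is confirmed depends only on the labels of its in-neighbors, which form a multiset of fewer than $r$ elements of $N[v]$. Machine $v$ evaluates its event for each of these at most $\Delta^{2r}$ multisets. The resulting bits and its neighbor list take at most $\Delta^{3r}$ words, however complicated the event is. Once this data has been collected within distance $r$, every event can compute its $r$-report, which has at most $\Delta^{5r}$ words.

Since $\Delta^{11r}\le n^{11/12}$, Lemma~\ref{lem:collect} lets us run $\Theta(\log n)$ independent attempts in parallel, with different leaders, in $O(1)$ rounds per phase. Each succeeds with probability at least $1/2$. We output the first that succeeds.
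\end{proof}

The proof of (ii) applies to any slack $\lambda\ge1+\eps$ if we repeat attempts until one succeeds. It gives $O(1+\log\Delta/\log\lambda)$ expected rounds for all $d$.

In Heterogeneous \MPC we can replace Lemma~\ref{lem:collect} by graph exponentiation in the proof of (i), at a cost of $O(\log R)=O(\log\log\log n)$ rounds. So the $O(\log\log\log n)$ bound of \cite{DP25} in that model also holds for every polynomial criterion.

\section{Conclusions and Open Problems}

The randomized complexity of the LLL with a polynomial criterion is constant in \congc and linear-space \MPC, for every degree and every exponent greater than $1$.

We have not proved the strongest statement that one would want, which is $O(1)$ rounds under the classical criterion for \emph{all} $d$. Beyond $d=2^{\Theta(\sqrt{\log n/\log\log n})}$, our bound is $O(\log d)$ expected rounds. The obstacle is that each unconfirmed node of a witness DAG costs a factor of about $d$, while a confirmed node gains only a constant factor. This forces a radius of order at least $\log d$ in our argument, and such neighborhoods eventually become too large to collect.

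We also do not reduce the number of rounds in Heterogeneous \MPC, because Lemma~\ref{lem:collect} needs many large machines. It remains open whether one large machine suffices for $O(1)$ rounds, and whether Theorem~\ref{thm:det} can be achieved with polynomial local computation.

\end{document}
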